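# Exact Growth Rate of the Exponentiated Work in the Jarzynski Equality for Ising Spin Glass Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** The disorder average of the exponentiated work in the Jarzynski equality is studied for the $\pm J$ model and the Gaussian model. This average is known for a process that starts on the Nishimori line. For a process that ends on the line, Yamaguchi obtained a lower bound. For both infinite-range models, we derive the exact exponential growth rate as a variational formula of Parisi type, valid for every initial coupling, final coupling and ferromagnetic bias. It rests on a formula for the negative moments of the Sherrington-Kirkpatrick partition function in external fields, which we also derive. Yamaguchi's bound has the correct rate if and only if the two couplings are equal or neither exceeds the multicritical value. The rate is found in closed form in two regions. For finite-dimensional lattices, we improve the bound by a factor exponential in the number of bonds, and give lower bounds that converge to the exact rate.

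## 1. Introduction

Spin glasses relax slowly, and few of their nonequilibrium properties are known exactly [1, 2]. The Jarzynski equality [3, 4] is useful here, because it expresses the average exponentiated work as a ratio of two partition functions, however fast the process is. In a spin glass, this ratio must still be averaged over the random interactions.

Ohzeki and Nishimori [5] used the gauge symmetry to perform this average for the $\pm J$ model, when the process starts on the Nishimori line. Related identities for external fields and for work distributions are given in Ref. [6]. Yamaguchi [7] extended the result of Ref. [5] to the Gaussian model. He also showed, for both models, that the same expression is a lower bound when the process ends on the Nishimori line. We know of no later improvement of this bound.

For the Sherrington-Kirkpatrick (SK) model [8], the difficulty is the partition function in the denominator, which amounts to a negative number of replicas. Parisi-type formulas are known for positive moments [9, 10]. In zero field, negative moments are governed by the quenched free energy. This was conjectured in Ref. [11] and proved in Refs. [9, 12], and a quantitative proof is given in Ref. [13]. In a nonzero field, the growth rate of the negative moments exists and is differentiable [13], but to our knowledge no formula for it has been proved. The present problem needs this case, and even the joint negative moments of systems in different fields.

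In this article, we derive such a formula, Eq. (5.5). From it we obtain our main result, Eq. (6.4), which is the exact growth rate of the exponentiated work in the whole phase diagram of both infinite-range models. Equations (6.7)–(6.10) show explicitly how this rate compares with the bound of Ref. [7]. For general lattices, that bound is strengthened in Eqs. (3.2) and (4.2).

The derivation builds on Guerra's interpolation [14], the Aizenman-Sims-Starr scheme [15] and Panchenko's proof of the Parisi formula [16, 17]. Two further steps handle the negative exponent. First, the perturbation that enforces the Ghirlanda-Guerra identities is averaged inside the exponential, so that the negative exponent does not bias it. Second, a minimax argument treats the competition between different magnetizations.

The models and the gauge transformation are described in §2. General lattices are treated in §3 for the $\pm J$ model and in §4 for the Gaussian model. The negative moments are derived in §5 and applied to the infinite-range models in §6. A summary is given in §7.

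## 2. The Jarzynski equality and the models

Consider a finite graph with $N$ sites and $N_B$ bonds, with the Hamiltonian

$$\mathcal H=-J\sum_{\langle i,j\rangle}\tau_{ij}S_iS_j,\qquad S_i=\pm1 .$$

Let $\beta$ be the inverse temperature, $K=\beta J\ge0$, and $Z(K)$ the partition function. The system starts in equilibrium at $K_a$, and the work $W$ is performed while $K$ is changed to $K_b$. The Jarzynski equality states that $\overline{e^{-\beta W}}=Z(K_b)/Z(K_a)$, where the bar is the average over paths.

The $\tau_{ij}$ are independent, with distribution $e^{K_p\tau}P_0(d\tau)/\lambda(K_p)$.

- In the $\pm J$ model, $P_0$ is uniform on $\{\pm1\}$ and $\lambda(K)=\cosh K$.
- In the Gaussian model, $P_0$ is standard normal and $\lambda(K)=e^{K^2/2}$. A variance $J_1^2$ is restored by multiplying $K_a,K_b,K_p$ by $J_1$.

The Nishimori line is $K=K_p$. Writing $[\ \cdot\ ]_{K_p}$ for the disorder average, we study

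$$X(K_p)=\bigl[\,\overline{e^{-\beta W}}\,\bigr]_{K_p}=\left[\frac{Z(K_b)}{Z(K_a)}\right]_{K_p}. \tag{2.1}$$

Put $L_K=2^{-N}\lambda(K)^{-N_B}Z(K)$. Averaging over the gauge transformations $\tau_{ij}\to\tau_{ij}\eta_i\eta_j$, with $\eta_i=\pm1$, gives $[f]_K=[fL_K]_0$ for every gauge-invariant $f$ [2]. Therefore

$$X(K_a)=\left(\frac{\lambda(K_b)}{\lambda(K_a)}\right)^{N_B},\qquad X(K_b)=X(K_a)\,\Gamma,\qquad \Gamma=\left[\frac{L_{K_b}^2}{L_{K_a}}\right]_0 . \tag{2.2}$$

The first equality is the identity of Refs. [5, 7]. The bound of Ref. [7] is $\Gamma\ge1$.

The quantity $\ln\Gamma$ is a Rényi divergence of order two [18], and the next three relations reflect general properties of that divergence. By the Cauchy-Schwarz inequality,

$$\Gamma=\max_f\frac{[f]_{K_b}^2}{[f^2]_{K_a}}, \tag{2.3}$$

where $f$ is gauge invariant. The maximum is attained at $f=L_{K_b}/L_{K_a}$.

Let $\mathcal G_1,\mathcal G_2,\dots$ be subgraphs with no bond in common. Their maximizers are independent random variables. Inserting their product in Eq. (2.3), we obtain

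$$\Gamma\ge\prod_j\Gamma(\mathcal G_j). \tag{2.4}$$

Dropping the requirement of gauge invariance in Eq. (2.3) gives

$$\Gamma\le\left(\frac{\lambda(2K_b-K_a)\,\lambda(K_a)}{\lambda(K_b)^2}\right)^{N_B}. \tag{2.5}$$

The infinite-range models are defined on the complete graph, with

$$K_a=\frac a{\sqrt N},\qquad K_b=\frac b{\sqrt N},\qquad K_p=\frac c{\sqrt N},\qquad a,b,c\ge0 . \tag{2.6}$$

Below, $C$ denotes constants that do not depend on $N$.

## 3. Exact results for the $\pm J$ Ising spin glass model

Put $t_a=\tanh K_a$ and $t_b=\tanh K_b$. For a single loop of length $\ell$, we have $L_K=1+\tanh^\ell K\prod\tau_{ij}$, and so

$$\Gamma=1+\frac{(t_b^\ell-t_a^\ell)^2}{1-t_a^{2\ell}} . \tag{3.1}$$

For any lattice and any family of bond-disjoint loops with lengths $\ell_j$, Eq. (2.4) then gives

$$X(K_b)\ge\left(\frac{\cosh K_b}{\cosh K_a}\right)^{N_B}\prod_j\left(1+\frac{(t_b^{\ell_j}-t_a^{\ell_j})^2}{1-t_a^{2\ell_j}}\right). \tag{3.2}$$

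On a graph without loops, $L_K=1$. Thus, for $K_a\ne K_b$, the bound of Ref. [7] is an equality exactly when there is no loop. The periodic square lattice with even sides has $N_B/4$ bond-disjoint plaquettes, so the improvement there is exponential in $N_B$.

Larger clusters recover the exact rate. Let $\Gamma_n$ refer to a box of side $n$ with free boundaries in $D$ dimensions. Equation (2.4) gives $\Gamma_{n'}\ge\Gamma_n^{\lfloor n'/n\rfloor^D}$. Hence

$$\lim_{n\to\infty}n^{-D}\ln\Gamma_n=\sup_n n^{-D}\ln\Gamma_n , \tag{3.3}$$

which is finite by Eq. (2.5).

For the infinite-range model, we compare with the Gaussian model by Lindeberg's replacement method. The corresponding universality of the free energy is proved in Ref. [19]. In both models,

$$X(K_p)=\lambda(K_p)^{-N_B}[e^f]_0,\qquad f=K_p\sum\tau_{ij}+\ln Z(K_b)-\ln Z(K_a).$$

For $1\le n\le4$, the $n$th derivative of $f$ in one $\tau_{ij}$ is bounded by $CN^{-n/2}$. Replace the bonds by Gaussian ones, one at a time. Let $\varphi(\tau)$ be the average of $e^f$ when the current bond is fixed at $\tau$. Then

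$$|\varphi^{(4)}(\tau)|\le CN^{-2}e^{C|\tau|}\varphi(0),\qquad \varphi(\pm1)\ge e^{-C}\varphi(0).$$

The two distributions $P_0$ have the same first three moments. By Taylor's theorem, each replacement changes $\ln[e^f]_0$ by $O(N^{-2})$. The two values of $\ln\lambda(K_p)$ also differ by $O(N^{-2})$. We obtain

$$\ln X^{(\pm J)}(K_p)=\ln X^{(\mathrm G)}(K_p)+O(1). \tag{3.4}$$

All growth rates in §6 therefore hold for both models.

## 4. Exact results for the Gaussian Ising spin glass model

In the Gaussian model, $|\tau_{ij}|$ is gauge invariant, so even one bond contributes to $\Gamma$. For one bond, $L_K=e^{-K^2/2}\cosh K\tau$, and $\Gamma$ equals

$$\gamma=e^{K_a^2/2-K_b^2}\int\frac{d\tau}{\sqrt{2\pi}}\,e^{-\tau^2/2}\,\frac{\cosh^2K_b\tau}{\cosh K_a\tau}. \tag{4.1}$$

Here $\gamma-1=[(L_{K_b}-L_{K_a})^2/L_{K_a}]_0$ is positive for $K_a\ne K_b$. For example, $\gamma=\cosh(K_b^2)$ when $K_a=0$. From Eqs. (2.4) and (2.5), we obtain on every lattice

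$$\gamma^{N_B}\le X(K_b)\,e^{-N_B(K_b^2-K_a^2)/2}\le e^{N_B(K_b-K_a)^2}. \tag{4.2}$$

On a graph without loops, $L_K$ is a product over bonds, and the left inequality is an equality. It is therefore the best lower bound that depends on the lattice only through $N_B$. Equation (3.3) holds for this model as well.

We need one more inequality for §6. Let $f$ be gauge invariant, with Lipschitz constant $\|f\|_{\rm Lip}$. Jensen's inequality and Gaussian concentration give, for all real $t$,

$$t[f]_{K_b}-\left[\ln\frac{L_{K_b}}{L_{K_a}}\right]_{K_b}\le\ln[e^{tf}]_{K_a}\le t[f]_{K_a}+\frac{t^2}2\|f\|_{\rm Lip}^2 .$$

Jensen's inequality also gives $[\ln(L_{K_b}/L_{K_a})]_{K_b}\le\ln\Gamma$. Optimizing over $t$, we obtain

$$\bigl([f]_{K_b}-[f]_{K_a}\bigr)^2\le2\|f\|_{\rm Lip}^2\ln\Gamma . \tag{4.3}$$

## 5. Exact results for negative moments in the SK model

Put $\sigma=S/\sqrt N$ and $R(S,S')=\sigma\cdot\sigma'$. Let $H_N(S)=(2N)^{-1/2}\sum_{i,j}g_{ij}S_iS_j$, with independent standard normal $g_{ij}$. Its covariance is $NR^2/2$.

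Let $\pi=(\pi_k)$ be positive weights on a finite set of labels $k$, with total mass $\theta$. Each site has a type $y_i=\pm1$, and $r_y=N^{-1}\sum_iy_i$. In system $k$, a site of type $\epsilon$ feels the field $h_{k,\epsilon}$. We shall evaluate

$$A_N=-\ln E\,e^{-\sum_k\pi_kF_k},\qquad F_k=\ln\sum_S\exp\Bigl(aH_N(S)+\sum_ih_{k,y_i}S_i\Bigr). \tag{5.1}$$

For a probability measure $\zeta$ on $[0,1]$, let $\Phi_\zeta(q,x)$ solve the Parisi equation

$$\partial_q\Phi_\zeta=-\frac{a^2}2\Bigl(\partial_x^2\Phi_\zeta+\zeta([0,q])(\partial_x\Phi_\zeta)^2\Bigr),\qquad\Phi_\zeta(1,x)=\ln2\cosh x, \tag{5.2}$$

and put

$$\Theta_\zeta(q)=\frac{a^2}2\int_q^1t\,\zeta([0,t])\,dt . \tag{5.3}$$

Consider triples $(k,m,\zeta)$, where $m\in\mathbb R^d$, $|m|\le1$, and $d$ is arbitrary. Let $\mathcal M(\pi)$ be the set of finitely supported positive measures $\mu$ on such triples whose $k$-marginal is $\pi$. With $z$ standard normal in $\mathbb R^d$, define

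$$\begin{aligned}\mathcal P_r(\mu)={}&-\sum_{\epsilon=\pm1}\frac{1+\epsilon r}2\ln E_z\exp\Bigl(-\int\Phi_\zeta\bigl(|m|^2,\,h_{k,\epsilon}+a\,z\cdot m\bigr)\,d\mu\Bigr)\\&-\int\Theta_\zeta(|m|^2)\,d\mu+\frac{a^2}4\iint(m\cdot m')^2\,d\mu\,d\mu .\end{aligned} \tag{5.4}$$

The result of this section is that, whenever $r_y\to r$,

$$\boxed{\ \lim_{N\to\infty}\frac{A_N}N=\mathcal P^*_r(\pi):=\inf_{\mu\in\mathcal M(\pi)}\mathcal P_r(\mu).\ } \tag{5.5}$$

With a single label, this gives every negative moment $E\,Z^{-\theta}$ of the SK model in an external field, at every temperature.

*Known results.* We use three facts from Ref. [17].

(K1) $\Phi_\zeta(q,x)$ is jointly continuous in $(\zeta,q,x)$, with the weak topology for $\zeta$. It satisfies $0\le\Phi_\zeta\le\ln2+|x|+a^2/2$.

(K2) Suppose that $\zeta$ has a finite support containing $1$. Its Ruelle cascade has random weights $v_\alpha$ and overlaps $q_{\alpha\alpha'}$, with $q_{\alpha\alpha}=1$. For $0\le q\le\min\operatorname{supp}\zeta$, let $\tilde z_i(\alpha)$ and $\tilde Y(\alpha)$ be independent centered Gaussian fields with covariances $q_{\alpha\alpha'}-q$ and $(q_{\alpha\alpha'}^2-q^2)/2$. Then

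$$E\ln\sum_\alpha v_\alpha\prod_{i\le M}2\cosh\bigl(x_i+a\tilde z_i(\alpha)\bigr)=\sum_{i\le M}\Phi_\zeta(q,x_i),\qquad E\ln\sum_\alpha v_\alpha e^{a\sqrt M\tilde Y(\alpha)}=M\Theta_\zeta(q).$$

(K3) Let $(R_{jj'})$ be an infinite random positive semidefinite array with entries in $[-1,1]$, whose law is invariant under permutations of the indices. Let $\zeta$ be the law of $R_{12}$. Suppose that the Ghirlanda-Guerra identities hold: given $(R_{jj'})_{j<j'\le l}$, the law of $R_{1,l+1}$ is $l^{-1}(\zeta+\sum_{j=2}^l\delta_{R_{1j}})$. Then $R_{12}\ge0$, by Talagrand's positivity principle. By ultrametricity [16], the off-diagonal array is the limit in law of the overlap arrays of any cascades whose measures tend to $\zeta$.

By (K1), $\mathcal P_r$ is weakly continuous in $\mu$ for fixed $d$. Hence the infimum in Eq. (5.5) is unchanged if infinite supports are allowed. Also, $\mathcal P_r(\mu)$ is Lipschitz in $r$, uniformly in $\mu$ and in bounded fields.

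*An interpolation formula.* Consider

$$\mathcal A(t)=-\ln E_{\rm out}\exp\Bigl(-\theta\,E_{\rm in}\ln\sum_\omega v_\omega\,e^{H_t^{\rm out}(\omega)+H_t^{\rm in}(\omega)}\Bigr).$$

Here $H_t^{\rm out}$ and $H_t^{\rm in}$ are independent centered Gaussian fields. The outer average acts on $H_t^{\rm out}$. The inner average acts on $H_t^{\rm in}$ and on the weights $v_\omega$, which are independent of both fields. Let $Q^{\rm out}$ be the covariance of $H_t^{\rm out}$, and $Q$ that of the sum. Gaussian integration by parts gives

$$\dot{\mathcal A}=\frac\theta2E_\nu E_{\rm in}\bigl\langle\dot Q(\omega^1,\omega^1)-\dot Q(\omega^1,\omega^2)\bigr\rangle-\frac{\theta^2}2E_\nu E_{\rm in}E'_{\rm in}\bigl\langle\dot Q^{\rm out}(\omega,\omega')\bigr\rangle . \tag{5.6}$$

The measure $\nu$ is the outer law reweighted by the exponential in $\mathcal A$. The Gibbs samples $\omega^1,\omega^2$ share the inner randomness, while $\omega,\omega'$ have independent copies of it. In particular, changing the covariances uniformly by at most $\delta$ changes $\mathcal A$ by at most $C\delta$.

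*The upper bound.* Take $\mu\in\mathcal M(\pi)$. In each triple, the mass of $\zeta$ below $|m|^2$ can be moved to $|m|^2$ without changing Eq. (5.4). By continuity, we may also assume that $\zeta$ is as in (K2).

For a vector $m$, write $Y(m)=2^{-1/2}\sum_{j,j'}Y_{jj'}m_jm_{j'}$, with independent standard normal $Y_{jj'}$. Let the inner randomness draw a triple from $\mu/\theta$, and then the cascade and fields of (K2) with $q=|m|^2$. Give $(S,\alpha)$ the weight $v_\alpha\exp\sum_ih_{k,y_i}S_i$. With independent standard normal $z_i\in\mathbb R^d$, set

$$H_t^{\rm out}=a\sqrt t\,\bigl(H_N(S)+\sqrt N\,Y(m)\bigr)+a\sqrt{1-t}\sum_i(z_i\cdot m)S_i,$$

$$H_t^{\rm in}=a\sqrt{tN}\,\tilde Y(\alpha)+a\sqrt{1-t}\sum_i\tilde z_i(\alpha)S_i .$$

Then

$$\dot Q=\frac{a^2N}2(R-q_{\alpha\alpha'})^2,\qquad\dot Q^{\rm out}=\frac{a^2N}2(R-m\cdot m')^2 .$$

Since $\dot Q$ vanishes on the diagonal, Eq. (5.6) gives $\mathcal A(1)\le\mathcal A(0)$. By (K2), $\mathcal A(0)$ is $N$ times the first line of Eq. (5.4) at $r=r_y$, and $\mathcal A(1)$ is $A_N$ minus $N$ times the second line. We obtain

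$$A_N\le N\mathcal P^*_{r_y}(\pi). \tag{5.7}$$

*The cavity step.* Changing one $y_i$ changes $A_N$ by $O(1)$. By Eq. (5.6), so does adding one site. For the lower bound we may therefore assume that $r$ is rational, that $y$ has period $M$ and mean $r$, and that $M$ divides $N$.

Fix $s\ge1$, and add to the exponent in $F_k$ the perturbation

$$s\sum_{n\ge1}2^{-n}x_n\xi_n(S).$$

The $\xi_n$ are independent centered Gaussian fields with covariances $R^n$. The $x_n$ are independent and uniform on $[1,2]$. We treat $(k,x,\xi)$ as *inner* randomness, with $k$ drawn from $\pi/\theta$. The resulting quantity $\bar A_N$ differs from $A_N$ by at most $Cs^2$.

Let $H'(S)$ have covariance $N^2R^2/(2(N+M))$, and let now $z_i\in\mathbb R^N$. We make three replacements:

- $H_{N+M}$ is replaced by $H'(S)+\sum_{i\le M}S_{N+i}\,z_i\cdot\sigma$.
- $H_N$ is replaced by $H'(S)+\sqrt M\,Y(\sigma)$.
- The perturbation on $N+M$ sites is replaced by that on $N$ sites.

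For fixed $M$ and $s$, each replacement changes the covariances by $O(1/N)$. Hence

$$\bar A_{N+M}-\bar A_N=-\ln E_\nu E_ze^{-U}+\ln E_\nu E_Ye^{-V}+O(1/N), \tag{5.8}$$

where

$$U=\theta E_{\rm in}\ln\Bigl\langle\prod_{i\le M}2\cosh(h_{k,y_i}+a\,z_i\cdot\sigma)\Bigr\rangle,\qquad V=\theta E_{\rm in}\ln\bigl\langle e^{a\sqrt M\,Y(\sigma)}\bigr\rangle .$$

The bracket refers to the measure $G_k\propto\exp(aH'+\sum_ih_{k,y_i}S_i)$, reweighted by the perturbation. The measure $\nu$ is a reweighted law of $H'$, the same in both terms.

No property of $\nu$ is needed. Let $\kappa_s$ be the infimum of $-\ln E_ze^{-U}+\ln E_Ye^{-V}$ over all $N\ge s$ and all deterministic probability measures $G_k$ on $\{\pm1\}^N$. It is finite by Jensen's inequality. For each $H'$ we have $E_ze^{-U}\le e^{-\kappa_s}E_Ye^{-V}$. Summing Eq. (5.8), we get

$$\liminf_{N\to\infty}\frac{A_N}N\ge\frac{\kappa_s}M\qquad\text{for every }s. \tag{5.9}$$

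It remains to show that $\limsup_{s\to\infty}\kappa_s\ge M\mathcal P_r^*(\pi)$. For each integer $s$, fix $N$ and $(G_k)$ attaining $\kappa_s$ to within $1/s$. From now on, constants do not depend on $s$ or $d$.

*Reduction to finitely many directions.* The matrix $E_{\rm in}\langle\sigma\sigma^{\mathsf T}\rangle$ is deterministic and has trace one. Fix $d$. Let $\Pi$ project on $d$ leading eigenvectors, identify its range with $\mathbb R^d$, and put $\sigma_\perp=\sigma-\Pi\sigma$. Each remaining eigenvalue is at most $1/d$, so

$$E_{\rm in}E'_{\rm in}\bigl\langle(\sigma_\perp\cdot\sigma'_\perp)^2\bigr\rangle\le1/d . \tag{5.10}$$

The fields $z_i\cdot\sigma_\perp$ and $Y(\sigma)-Y(\Pi\sigma)$ are independent of $z_i\cdot\Pi\sigma$ and $Y(\Pi\sigma)$. We transfer the former from the outer to the inner randomness, interpolating their covariances linearly. In Eq. (5.6), this has $\dot Q=0$ and $|\dot Q^{\rm out}|\le a^2M|\sigma_\perp\cdot\sigma'_\perp|$.

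The last average in Eq. (5.6) has a density with respect to the average in Eq. (5.10), taken together with independent cavity fields. For $U$, this density is $e^{-U}/Ee^{-U}$ times two factors $B/\langle B\rangle$, where $B$ is the function inside the bracket. The same holds for $V$. All positive and negative moments of $B$ over the cavity fields are bounded. By the Jensen and Hölder inequalities, the density thus has a bounded second moment. By the Cauchy-Schwarz inequality and Eq. (5.10), the transfer costs at most $C/\sqrt d$.

Call the new functions $\tilde U(z)$ and $\tilde V(Y)$. They depend only on $z_1,\dots,z_M\in\mathbb R^d$ and on a $d\times d$ matrix $Y$.

*The effect of the perturbation.* Fix $k$ and $n$, and let $s$ be large. Put $t=s2^{-n}x_n$, and let $\varphi(t)$ be the logarithm of the normalization of the perturbed measure. This function is convex. For $x_n\in[0,3]$, it satisfies $E_\xi|\varphi-E_\xi\varphi|\le Cs$ and $0\le E_\xi\varphi'\le2t$.

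The thermal variance of $\xi_n$ is $\varphi''$, so its average over $\xi$ and $x_n$ is at most $C_n$. Convexity also gives

$$E_\xi|\varphi'(t)-E_\xi\varphi'(t)|\le E_\xi\varphi'(t+\sqrt s)-E_\xi\varphi'(t-\sqrt s)+C\sqrt s,$$

and the average of the right side over $x_n$ is at most $C_n\sqrt s$. Consequently

$$\delta_n:=t^{-1}E_\xi\bigl\langle|\xi_n-E_\xi\langle\xi_n\rangle|\bigr\rangle$$

satisfies $E_x\delta_n\le C_n/\sqrt s$. We pass to a subsequence of $s$ along which $\delta_n\to0$ for all $n$, all $k$ and almost all $x$.

Let $f$ be any function of $l\ge1$ replicas that does not depend on $\xi$ and has $|f|\le1$. Integration by parts in $E_\xi\langle f\,\xi_n(S^1)\rangle$ yields

$$\Bigl|\,l\,E_\xi\langle fR_{1,l+1}^n\rangle-E_\xi\langle f\rangle\,E_\xi\langle R_{12}^n\rangle-\sum_{j=2}^lE_\xi\langle fR_{1j}^n\rangle\Bigr|\le\delta_n . \tag{5.11}$$

Next write $\xi_1(S)=w\cdot\sigma$, with $w$ standard normal. For a deterministic unit vector $e$, integration by parts in $E_\xi[(w\cdot e)\langle e\cdot\sigma\rangle]\le1$ yields

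$$E_\xi\bigl\langle(e\cdot\sigma-\langle e\cdot\sigma\rangle)^2\bigr\rangle\le2/s . \tag{5.12}$$

*The limit.* Fix $k$ and an $x$ for which all $\delta_n\to0$. Consider any subsequential limit in law of $\bigl((\Pi\sigma^j)_j,(R_{jj'})_{j,j'}\bigr)$ under $E_\xi\langle\cdot\rangle$. Let $\zeta$ be the limiting law of $R_{12}$.

By Eq. (5.12), all the $\Pi\sigma^j$ equal one random vector $m$ in the limit. In Eq. (5.11), $f$ may contain a continuous function of $\Pi\sigma^1$. The case $l=1$ shows that $R_{12}$ has law $\zeta$ conditionally on $m$. The cases $l\ge2$ show that the Ghirlanda-Guerra identities hold conditionally on $m$. By (K3), the overlap array is independent of $m$ and is a limit of cascade arrays.

Given $m$, the array $R_{jj'}-|m|^2$ also satisfies these identities. It is positive semidefinite, being the limit of $\sigma_\perp^j\cdot\sigma_\perp^{j'}$. Positivity in (K3) therefore gives $|m|^2\le\min\operatorname{supp}\zeta$ almost surely. We choose the approximating cascades with supports in $[\min\operatorname{supp}\zeta,1]$, so that (K2) applies with $q=|m|^2$.

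For fixed $z$ or $Y$, consider the average of $\ln\langle B\rangle$ over $\xi$ and the transferred fields. It is a continuous function of the law of $\bigl((\Pi\sigma^j),(R_{jj'})\bigr)$. Indeed, with a uniformly small error, $B$ can be truncated to a compact interval in $(0,\infty)$ and the logarithm replaced by a polynomial. Each resulting term is the average of a bounded continuous function of finitely many $\Pi\sigma^j$ and $R_{jj'}$. By (K2) and (K1), the limits for $\tilde U$ and $\tilde V$ are respectively

$$E_m\sum_{i\le M}\Phi_\zeta(|m|^2,h_{k,y_i}+a\,z_i\cdot m),\qquad E_m\bigl(a\sqrt M\,Y(m)+M\Theta_\zeta(|m|^2)\bigr). \tag{5.13}$$

Let $\rho_{s,k,x}$ and $\zeta_{s,k,x}$ be the laws of $\Pi\sigma$ and $\max(R_{12},0)$ under $E_\xi\langle\cdot\rangle$ at finite $s$. The expressions (5.13), evaluated with these laws, have the same subsequential limits. By compactness, their differences from the averages of $\ln\langle B\rangle$ tend to zero along our whole sequence of $s$. Define

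$$\mu_s=\sum_k\pi_k\,E_x\bigl(\delta_k\otimes\rho_{s,k,x}\otimes\delta_{\zeta_{s,k,x}}\bigr),$$

where $\delta$ now denotes a point mass. Bounded convergence in $x$ gives, for each $z$ and $Y$,

$$\tilde U(z)=\sum_{i\le M}\int\Phi_\zeta(|m|^2,h_{k,y_i}+a\,z_i\cdot m)\,d\mu_s+o(1),$$

$$\tilde V(Y)=\int\bigl(a\sqrt M\,Y(m)+M\Theta_\zeta(|m|^2)\bigr)\,d\mu_s+o(1).$$

All these functions grow at most linearly in $z$ and $Y$, uniformly in $s$. Dominated convergence and the Gaussian integral over $Y$ give

$$-\ln E_ze^{-\tilde U}+\ln E_Ye^{-\tilde V}=M\mathcal P_r(\mu_s)+o(1).$$

Thus $\limsup_s\kappa_s\ge M\mathcal P_r^*(\pi)-C/\sqrt d$ for every $d$. Together with Eqs. (5.7) and (5.9), this proves Eq. (5.5).

## 6. Exact results for the infinite-range models

We use the scaling (2.6). By Eq. (3.4), it is enough to treat the Gaussian model.

At $K_p=0$, the field $N^{-1/2}\sum_{i<j}\tau_{ij}S_iS_j$ differs from $H_N(S)$ by an independent Gaussian variable of variance $1/2$ that does not depend on $S$. Up to a factor independent of $N$, we therefore have

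$$X(K_p)=e^{-Nc^2/4}\sum_yE\,\frac{e^{cH_N(\mathbf 1)+bH_N(y)}}{\sum_Se^{aH_N(S)}}=\sum_ye^{N(b^2/4+bc\,r_y^2/2)}\,E\,\frac1{Z_y}. \tag{6.1}$$

Here $y$ runs over $\{\pm1\}^N$, $\mathbf 1=(1,\dots,1)$, and

$$Z_y=\sum_S\exp\Bigl(aH_N(S)+\frac{Na}2\bigl(cR(S,\mathbf 1)^2+bR(S,y)^2\bigr)\Bigr).$$

The second equality in Eq. (6.1) comes from shifting the Gaussian variables.

We linearize the squares, as is done for the quenched free energy [20]. Take labels $k=(u_1,u_2)\in[-1,1]^2$, and put

$$h_{k,\epsilon}=a(cu_1+\epsilon bu_2),\qquad f_k=F_k-\frac{Na}2(cu_1^2+bu_2^2). \tag{6.2}$$

Since $R^2=2uR-u^2+(R-u)^2$, we have $\ln Z_y\ge f_k$ for every $k$. Hence $E(1/Z_y)\le E\exp(-\sum_k\pi_kf_k)$ for every finitely supported probability measure $\pi$.

In the other direction, a grid $\Lambda$ of mesh $\eta$ in $[-1,1]^2$ satisfies

$$\ln Z_y\le\max_{k\in\Lambda}f_k+\ln|\Lambda|+CN\eta^2 .$$

Choose the probability measure $\pi$ on $\Lambda$ that minimizes $E\exp(-\sum_k\pi_kf_k)$. Let $\nu$ be the Gaussian law reweighted by this exponential. The first-order condition at the minimum is

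$$E_\nu f_k\le E_\nu\sum_{k'}\pi_{k'}f_{k'}\qquad\text{for all }k\in\Lambda .$$

Each $f_k$ is convex in $(g_{ij})$, with $|\nabla f_k|^2\le a^2N/2$. The Hessian of minus the logarithm of the density of $\nu$ is thus at least the identity. The Brascamp-Lieb inequality [21] gives $\operatorname{Var}_\nu f_k\le a^2N/2$. It follows that

$$E_\nu\Bigl(\max_kf_k-\sum_k\pi_kf_k\Bigr)\le E_\nu\max_k(f_k-E_\nu f_k)\le a\sqrt{|\Lambda|N/2}.$$

Jensen's inequality under $\nu$ now yields

$$\ln E\,\frac1{Z_y}\ge\min_{\pi\text{ on }\Lambda}\ln E\,e^{-\sum_k\pi_kf_k}-a\sqrt{|\Lambda|N/2}-\ln|\Lambda|-CN\eta^2 . \tag{6.3}$$

As a function of $\pi\in\mathbb R^\Lambda$, the quantity $N^{-1}\ln E\exp(-\sum_k\pi_kf_k)$ is convex. By Gaussian concentration, it is locally bounded uniformly in $N$ and $y$. It is therefore uniformly Lipschitz on the simplex, and the convergence (5.5) is uniform there.

Letting $N\to\infty$ and then $\eta\to0$, the upper and lower bounds on $N^{-1}\ln E(1/Z_y)$ agree whenever $r_y\to r$. The limit is continuous in $r$. The number of $y$ with $r_y=r$ is $\exp(N\ln2-NI(r)+o(N))$, where

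$$I(r)=\tfrac{1+r}2\ln(1+r)+\tfrac{1-r}2\ln(1-r).$$

Inserting these facts in Eq. (6.1), we obtain the main result. For both infinite-range models and all $a,b,c\ge0$,

$$\boxed{\begin{aligned}&\psi(a,b,c):=\lim_{N\to\infty}\frac1N\ln\bigl[\,\overline{e^{-\beta W}}\,\bigr]_{K_p}\\&=\ln2+\frac{b^2}4+\max_{|r|\le1}\ \inf_\pi\ \sup_{\mu\in\mathcal M(\pi)}\Bigl\{\frac{bc}2r^2-I(r)+\frac a2\int(cu_1^2+bu_2^2)\,d\pi-\mathcal P_r(\mu)\Bigr\}.\end{aligned}} \tag{6.4}$$

Here $\pi$ runs over the finitely supported probability measures on $[-1,1]^2$, and $\mathcal P_r$ is the functional (5.4) with the fields (6.2). Neither end of the process has to lie on the Nishimori line.

We now compare with Ref. [7], whose results give the value $(b^2-a^2)/4$ at $c=a$ and the same value as a lower bound at $c=b$. The amount by which that bound falls short is

$$\Delta(a,b)=\psi(a,b,b)-\frac{b^2-a^2}4=\lim_{N\to\infty}\frac{\ln\Gamma}N. \tag{6.5}$$

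Let $\phi(a)=\lim N^{-1}E\ln\sum_Se^{aH_N(S)}$ be the zero-field Parisi free energy. It equals $\ln2+a^2/4$ for $a\le1$ [22]. Put

$$\mathcal C(b)=\max_r\Bigl\{\frac{b^2r^2}2-I(r)\Bigr\}.$$

The maximum is attained at the largest solution $r_b$ of $r=\tanh(b^2r)$. It vanishes exactly when $b\le1$.

We have $Z_y\ge\sum_Se^{aH_N(S)}$. The zero-field result of Refs. [9, 12, 13] states that $E(\sum_Se^{aH_N(S)})^{-1}=e^{-N\phi(a)+o(N)}$. Equation (6.1) therefore gives

$$\Delta(a,b)\le\mathcal C(b)+\ln2+\frac{a^2}4-\phi(a). \tag{6.6}$$

This is an equality in two regions.

First let $b\le1$. Then $\Delta(0,b)=0$ by Eq. (6.6). Apply Eq. (4.3) to the pair of biases $(0,K_b)$ and to $f=\ln Z(K_a)$, whose Lipschitz constant is at most $a\sqrt{N/2}$. This gives $[\ln Z(K_a)]_{K_b}=N\phi(a)+o(N)$. Moreover, $[\ln L_{K_b}]_{K_b}=[L_{K_b}\ln L_{K_b}]_0\ge0$. Jensen's inequality in Eq. (2.1) gives $\psi(a,b,b)\ge\ln2+b^2/4-\phi(a)$, which matches Eq. (6.6).

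Next let $b>1$ and $ab(1+r_b)\le1$, so that $a<1$. Keep only $r_y\to r_b$ in Eq. (6.1), and use $E(1/Z_y)\ge1/EZ_y$. Linearizing the squares and using $\ln\cosh x\le x^2/2$, we find

$$\frac{\ln EZ_y}N\le\ln2+\frac{a^2}4+\max_{u_1,u_2}\Bigl\{\frac{a^2b^2}2(u_1^2+u_2^2+2r_bu_1u_2)-\frac{ab}2(u_1^2+u_2^2)\Bigr\}+o(1).$$

The maximum is zero under the stated condition, so Eq. (6.6) is matched again. We obtain

$$\Delta(a,b)=\begin{cases}\ln2+a^2/4-\phi(a),&b\le1,\\[2pt]\mathcal C(b),&b>1\ \text{and}\ ab(1+r_b)\le1.\end{cases} \tag{6.7}$$

For general $a$ and $b$, take $f$ in Eq. (4.3) to be the largest eigenvalue of the symmetric matrix $(\tau_{ij}/\sqrt N)$. It is gauge invariant, with Lipschitz constant at most $\sqrt{2/N}$. Under the bias $c/\sqrt N$ it converges to $\chi(c)$, where $\chi(c)=2$ for $c\le1$ and $\chi(c)=c+1/c$ for $c>1$ [23]. Its mean has the same limit, by concentration. With Eq. (4.2), we obtain

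$$\frac{(\chi(b)-\chi(a))^2}4\le\Delta(a,b)\le\frac{(b-a)^2}2 . \tag{6.8}$$

Equations (6.7) and (6.8) imply

$$\Delta(a,b)=0\iff a=b\ \text{ or }\ \max(a,b)\le1 . \tag{6.9}$$

The value $1$ is the coupling at the multicritical point. Once a process with $a\ne b$ has either end beyond it, the exponentiated work exceeds the bound of Ref. [7] by a factor exponential in $N$.

Finally, the upper bound in Eq. (6.8) is nearly attained deep in the ferromagnetic phase. Let $a\le b$ and $K_*=2K_b-K_a$. Write

$$Z(K)=T_K\,e^{K\sum\tau_{ij}},\qquad T_K=\sum_Se^{K\sum\tau_{ij}(S_iS_j-1)}\ge1 .$$

Jensen's inequality for $\Gamma=[L_{K_b}^2/(L_{K_a}L_{K_*})]_{K_*}$ gives

$$\ln\Gamma\ge N_B(K_b-K_a)^2-[\ln T_{K_a}]_{K_*}-[\ln T_{K_*}]_{K_*}.$$

For $K=K_a$ or $K=K_*$, we have $[e^{-K\tau}]_{K_*}\le e^{-a^2/(2N)}$. A configuration with $j$ down spins has $j(N-j)\ge\frac N2\min(j,N-j)$ bonds with $S_iS_j=-1$. Bounding $\sqrt{T_K}$ by the sum of the square roots of its terms, we get

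$$[\ln T_K]_{K_*}\le2\ln\bigl[\sqrt{T_K}\,\bigr]_{K_*}\le2\ln\bigl(2(1+e^{-a^2/4})^N\bigr).$$

We obtain

$$\frac{(b-a)^2}2-4e^{-a^2/4}\le\Delta(a,b)\le\frac{(b-a)^2}2\qquad(a\le b). \tag{6.10}$$

## 7. Summary

We studied the disorder-averaged exponentiated work in the $\pm J$ model and the Gaussian model.

For the infinite-range models, its exact growth rate was derived for all couplings and all ferromagnetic biases. The derivation also gave the negative moments of the SK partition function in external fields. For a process ending on the Nishimori line, the earlier lower bound has the correct rate exactly when $a=b$ or $\max(a,b)\le1$. The rate was evaluated in the two regions of Eq. (6.7), and up to an error $4e^{-a^2/4}$ for $a\le b$. Elsewhere it is given by the variational formula (6.4), which we have not reduced to a closed form.

For general lattices, the earlier bound was multiplied by an explicit factor for each bond-disjoint loop in the $\pm J$ model, and for each bond in the Gaussian model. The Gaussian bound is the best one that depends only on the number of bonds. On hypercubic lattices, the bounds from finite boxes converge to the exact rate.
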